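\documentclass[aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\id}{{\bf 1}}
\newcommand{\pin}{\mathcal{P}}

\begin{document}

\title{Autonomous dilation of quantum dynamics with initial correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A swap with an ancilla turns the reduced dynamics of a correlated initial state into a completely positive map, but the swap has to be applied from outside.
In this work we determine when a product initial state and a time-independent Hamiltonian can reproduce the reduced state at all times.
For a finite-dimensional universe with an invertible initial system state, a finite-dimensional replacement exists if and only if an arithmetic invariant of Dehn type vanishes and the singular points of the trajectory are zeros of a survival amplitude.
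The second condition is automatic for joint states of full rank.
When only the first fails, the least environment dimension that achieves error $\epsilon$ is of order $\log(1/\epsilon)$.
For uniformly positive trajectories we also find the energy cost exactly: for all large $\Lambda$, the least error with spectral width $\Lambda$ equals $\|\kappa\|_1/\Lambda$, where $\kappa$ records the initial rates of change of the eigenvalues of the system state.
\end{abstract}


\maketitle

\section{Introduction}\label{sec:intr}

An open quantum system that starts uncorrelated with its environment evolves by completely positive (CP) maps.
With initial correlations this can fail \cite{Pechukas}.
Vanishing discord was proposed as the condition that restores complete positivity \cite{RR08,SL}.
It was later found not to be necessary \cite{Brodutch}, and more general frameworks are now available \cite{Buscemi,DSL,PHW}.

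Cheng and Wang \cite{CW} observed that the dynamics of any one correlated state has a unitary dilation with a product initial state.
They place a copy of the correlated pair in the environment and swap its system part with the real system before the evolution begins.
The resulting unitaries do not form a one-parameter group, and the channel erases its input already at $t=0$.
It is therefore natural to ask whether the dilation can be made \emph{autonomous}, that is, generated by one time-independent Hamiltonian.
Equivalently, one asks what a single trajectory reveals about initial correlations when nothing is known about the interaction.

One obstruction is known.
Kimura, Ohno and Hayashi \cite{KOH} showed that a nonzero initial derivative of the purity implies correlations if the Hamiltonian is bounded, and finite energy variance suffices \cite{KOM}.
The states whose entropy rate vanishes for every coupling are the lazy states \cite{lazy}.
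Product descriptions under a \emph{prescribed} interaction are studied in Refs.~\cite{Chitambar,Hagen,Dilley,AbuNada}.
If the generator may depend on time, analytic curves of channels have exact finite-dimensional dilations \cite{Dive}, Lipschitz curves have approximate ones \cite{vE23}, and single trajectories can be produced by Lindbladians under mild assumptions \cite{Cai}.
Dissipative semigroups have autonomous dilations \cite{Davies}, but only with singular energy resources \cite{vE22,BF,Naka}.
None of these works decides which correlated trajectories have an autonomous product description.

We answer this question and determine the cost in dimension and in energy.
For uniformly positive trajectories and bounded Hamiltonians, the initial motion of the eigenvalues is the only obstruction.
For finite-dimensional environments there are exactly two obstructions, and both can occur when the eigenvalues are initially at rest.

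In section \ref{sec:model} we state the two theorems and construct a swap controlled by a clock.
Section \ref{sec:finite} treats finite environments and gives examples, including a new role for vanishing discord.
Section \ref{sec:energy} treats the energy cost, and section \ref{sec:conc} discusses the limitations.

\section{Autonomous dilation model}\label{sec:model}

In this section we fix the setting, state the results, and prepare the constructions used in both proofs.
The system $S$ has dimension $d\geq2$.
We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_1$ for the trace norm.

\subsection{Invariants of a trajectory}

A \emph{model} consists of a separable environment $E$, a self-adjoint Hamiltonian $H$ on $S\otimes E$, and a state $\rho_{SE}$.
Its \emph{trajectory} is
\begin{equation}
\rho(t)=\tr_E\big(e^{-iHt}\rho_{SE}\,e^{iHt}\big),\qquad t\in\mathbb{R},
\end{equation}
and we put $\rho_0=\rho(0)$.
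The model is \emph{finite} if $\dim E<\infty$, and it is a \emph{product} model if $\rho_{SE}=\rho_0\otimes\tau$.
Its \emph{width} is the diameter of the spectrum of $H$.
A trajectory is said to have a combination of these properties if some one model producing it has them.
In a product model $\rho(t)=\Phi_t(\rho_0)$, where the $\Phi_t$ are CP maps and $\Phi_0$ is the identity.

To approximate a given trajectory $\rho$ we use product models with the same initial system state $\rho_0$.
If such a model has trajectory $\rho'$, its \emph{error} is $\sup_{t\in\mathbb{R}}\|\rho'(t)-\rho(t)\|_1$.

Let $\pin(Y)=\sum_iQ_iYQ_i$, where the $Q_i$ are the eigenprojections of $\rho_0$.
The Hermitian matrices in the kernel of $\pin$ are those of the form $-i[h,\rho_0]$ with $h$ Hermitian.
For a model of finite width we can thus write
\begin{equation}\label{eq:kappa}
\dot\rho(0)=\kappa-i[h,\rho_0],\qquad \kappa=\pin\dot\rho(0).
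\end{equation}
The eigenvalues of $\kappa$ are the initial rates of change of the eigenvalues of $\rho(t)$.

A finite trajectory is a finite sum $\rho(t)=\sum_\omega\hat\rho(\omega)e^{-i\omega t}$, which we assume is not constant.
The frequencies with $\hat\rho(\omega)\neq0$ generate an additive group $\Gamma$.
Choose a basis $\omega_1,\dots,\omega_k>0$ of $\Gamma$.
Then $\rho(t)=\varrho(\omega_1t,\dots,\omega_kt)$ for a unique trigonometric polynomial $\varrho(\theta)$ on the torus $\mathbb{T}^k$.
The line $\theta_j=\omega_jt$ is dense by Kronecker's theorem, so every $\varrho(\theta)$ is a state.
We identify trigonometric polynomials on $\mathbb{T}^k$ with their restrictions to this line.

Put $\kappa_j=\pin\,\partial_j\varrho(0)$ and define
\begin{equation}
\Delta=\sum_{j}\omega_j\otimes\kappa_j=\sum_\omega\omega\otimes\pin\big(-i\hat\rho(\omega)\big),
\end{equation}
where the tensor product is taken over $\mathbb{Q}$.
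This is formed in the same way as Dehn's invariant of a polyhedron \cite{Dehn}.
It vanishes if and only if all $\kappa_j$ vanish, whereas $\kappa=\sum_j\omega_j\kappa_j$ is only one linear combination of them.

Finally, let $Z=\{\theta:\det\varrho(\theta)=0\}$, and consider the following condition.

\smallskip
\noindent{\bf (Z)} Some trigonometric polynomial $f(\theta)=\sum_mc_me^{-im\cdot\theta}$ with $c_m\geq0$ and $\sum_mc_m=1$ vanishes on $Z$.
\smallskip

Such an $f$ is the survival amplitude of a state of a finite closed system.
Neither $\Delta$ nor (Z) depends on the basis of $\Gamma$.

\begin{theorem}\label{thm:finite}
Let $\rho$ be a finite trajectory with $\rho_0$ invertible.

(i) It is a finite product trajectory if and only if $\Delta=0$ and (Z) holds.

(ii) If (Z) holds and $\Delta\neq0$, the least environment dimension of a product model with error at most $\epsilon$ is $\Theta(\log(1/\epsilon))$ as $\epsilon\to0$. The implied constants depend on $\rho$.
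\end{theorem}

For a qubit this settles the existence question for every initial state, because a singular $\rho_0$ is pure and then $\rho_{SE}$ is already a product.

\begin{theorem}\label{thm:energy}
Let $\rho$ be a trajectory of width at most $\Omega>0$ with $\rho(t)\geq\delta\id>0$ for all $t$. Let $\kappa$ and $h$ be as in (\ref{eq:kappa}).

(i) For every $\Lambda\geq3000(\Omega\delta^{-3}+\|h\|\delta^{-1})$, the least error of a product model of width at most $\Lambda$ is attained and equals
\begin{equation}
\|\kappa\|_1/\Lambda .
\end{equation}

(ii) There is always an exact product model with Hamiltonian $H'\geq0$ and $\langle H'^{\alpha}\rangle<\infty$ for all $0<\alpha<1$. An exact product model with $\langle|H'|\rangle<\infty$ exists if and only if $\kappa=0$.
\end{theorem}

Let $B_\Omega$ denote the matrix-valued entire functions of exponential type at most $\Omega$ that are bounded on $\mathbb{R}$.
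It is a Banach space under the supremum norm on $\mathbb{R}$, and it contains all trajectories of width at most $\Omega$.
We use Bernstein's inequality \cite{Boas}, which states that for $g\in B_\Omega$
\begin{equation}\label{eq:bern}
\sup_t\|\dot g(t)\|\leq\Omega\sup_t\|g(t)\|.
\end{equation}
By duality it holds for any matrix norm.

\subsection{Clock-controlled swap}

We start with two elementary operations.

\begin{lemma}\label{lem:basic}
(a) Let $\xi(t)$ be the state of a closed system with bounded Hamiltonian $K$, and let $\mathcal{N}$ be a fixed channel from this system to $S$.
Then $\mathcal{N}(\xi(t))$ is a trajectory with the width of $K$.
It is finite if the closed system is finite dimensional.

(b) A countable convex combination of product trajectories of finite width, all starting at $\rho_0$, is a product trajectory.
The environment dimensions add, and the width is the supremum of the widths.
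\end{lemma}

\begin{proof}
For (a), take a Stinespring isometry $T$ of $\mathcal{N}$ \cite{Stinespring}.
Put $\rho_{SE}=T\xi(0)T^\dagger$ and $H=TKT^\dagger+c(\id-TT^\dagger)$, with $c$ in the spectrum of $K$.
For (b), shift each spectrum so that it starts at zero.
Then take the direct sum of the environments, of the Hamiltonians, and of the weighted environment states.
\end{proof}

By (a), we may run several finite models side by side, measure some of them, and select the output according to the result.
This always gives a finite trajectory.
In particular, finite trajectories form a convex set.

\begin{lemma}\label{lem:interior}
Let $\sigma(t)$ be Hermitian with unit trace, and suppose $\sigma(t)\geq\delta\id>0$ for all real $t$.

(a) If $\sigma$ is a trigonometric polynomial, it is a finite trajectory.

(b) If $\sigma\in B_\Omega$, it is a trajectory of width at most $\pi\Omega/\sqrt\delta$.
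\end{lemma}

The proof uses a covariant time measurement \cite{Holevo} and is given in appendix \ref{sec:app}.
These models are in general correlated.

Now we make the swap of Ref.~\cite{CW} autonomous.
Replacing external control by a quantum clock is a standard idea \cite{MSK,WSO}.
Here a \emph{clock} is a closed system with a bounded Hamiltonian $K$, an initial vector $\phi$, and a projective measurement $\{P_0,\dots,P_m\}$ such that $P_0\phi=\phi$.
Its outcome probabilities are $p_a(t)=\|P_ae^{-iKt}\phi\|^2$.

\begin{lemma}\label{lem:swap}
Let $\sigma_0$ be a product trajectory and let $\sigma_1,\dots,\sigma_m$ be arbitrary trajectories, all of finite width.
For any clock, $\sum_ap_a\sigma_a$ is a product trajectory starting at $\sigma_0(0)$.
Its width is at most the sum of the widths of the clock and the $m+1$ models.
Its environment is the tensor product of the clock, the environment for $\sigma_0$, and the whole universes for $\sigma_1,\dots,\sigma_m$.
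\end{lemma}

\begin{proof}
Run the model for $\sigma_0$ on $S\otimes E_0$.
For $a\geq1$, run the model for $\sigma_a$ on $A_a\otimes E_a$, where $A_a$ is a copy of $S$.
Let $H_{\rm f}$ be the sum of their Hamiltonians and $K$.
Let $\xi(t)$ be the joint state of these independent systems and the clock under $H_{\rm f}$.
With $V_{SA_a}$ the swap, define
\begin{equation}
W=P_0\otimes\id+\sum_{a\geq1}P_a\otimes V_{SA_a},\qquad H'=WH_{\rm f}W .
\end{equation}
The operator $W$ is unitary and Hermitian.
The state $\xi(0)$ is a product between $S$ and everything else, and $W\xi(0)W=\xi(0)$ because $P_0\phi=\phi$.
Under $H'$ it therefore evolves into $W\xi(t)W$.
Tracing out the clock removes the terms with two different projections, so the state of $S$ is $\sum_ap_a(t)\sigma_a(t)$.
\end{proof}

Taking $\sigma_1=\rho$ gives a model that follows $\rho$ whenever the clock has moved.
It makes an error on the outcome $0$.
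The next lemma cancels this error exactly by repeating the clock and slightly biasing one rare branch.
The use of repeated trials is in the spirit of Bernoulli factories \cite{KO,NP}.

\begin{lemma}\label{lem:cancel}
Let $\rho$ be a trajectory of finite width, and suppose that
\begin{equation}\label{eq:split}
\rho-\sigma=\sum_{\alpha=1}^Lq_\alpha R_\alpha
\end{equation}
for matrix functions $\sigma$ and $R_\alpha$, where $q_0,\dots,q_L$ are the outcome probabilities of a clock.
Let $s$ be the probability of outcome $0$ for a second clock.
Suppose that, for some integer $n\geq1$, each
\begin{equation}
\rho_\alpha=\rho+sq_0R_\alpha/n
\end{equation}
is a trajectory of finite width.
Then, for every product trajectory $\sigma'$ of finite width starting at $\rho_0$,
\begin{equation}\label{eq:cancel}
\rho+sq_0^{\,n}(\sigma'-\sigma)
\end{equation}
is a product trajectory.
Its model is built by Lemma \ref{lem:swap} from $n$ copies of the first clock, the second clock, and the models for $\sigma',\rho,\rho_1,\dots,\rho_L$.
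\end{lemma}

\begin{proof}
Regard the $n+1$ clocks as one, and group their outcomes as follows.
If all show $0$, use $\sigma'$. This has probability $sq_0^n$.
If exactly one of the first $n$ shows a nonzero outcome, and this outcome is $\alpha$, use $\rho_\alpha$ whatever the last clock shows. This has probability $nq_\alpha q_0^{n-1}$.
In all other cases use $\rho$.
Lemma \ref{lem:swap} gives the product trajectory
\begin{equation*}
sq_0^n\sigma'+(1-sq_0^n)\rho+sq_0^n\sum_\alpha q_\alpha R_\alpha ,
\end{equation*}
which equals (\ref{eq:cancel}) by (\ref{eq:split}).
\end{proof}

The last construction imitates a moving eigenvalue by transferring its initial velocity to a high frequency.

\begin{lemma}\label{lem:dyadic}
Let $\rho_0\geq\delta\id>0$, let $X$ be traceless and Hermitian with $\|X\|\leq\delta/4$, and let $\nu>0$.
For every integer $J\geq1$,
\begin{equation}
\gamma_J(t)=\rho_0+X\big(\sin\nu t-2^{-J}\sin2^J\nu t\big)
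\end{equation}
is a product trajectory of width at most $2^J\nu$, with environment dimension $O(J)$ for fixed $d$.
The limit $\gamma_\infty(t)=\rho_0+X\sin\nu t$ has a product model with $H'\geq0$ and $\langle H'^\alpha\rangle<\infty$ for all $0<\alpha<1$.
\end{lemma}

\begin{proof}
Put $x=2^l\nu t$.
A qubit of width $2^l\nu$ can be measured with outcome probabilities $(1\pm\sin x)/2$.
Preparing the states $\rho_0\pm4X$ accordingly shows that $\rho_0+4X\sin x$ is a finite trajectory of this width.
A second such qubit is a clock with $p_1=\sin^2(x/2)$.
By Lemma \ref{lem:swap}, with $\sigma_0$ constant,
\begin{align*}
\zeta_l&=\cos^2(x/2)\,\rho_0+\sin^2(x/2)\,(\rho_0+4X\sin x)\\
&=\rho_0+X(2\sin x-\sin2x)
\end{align*}
is a product trajectory of width at most $2^{l+1}\nu$.
Its environment dimension is bounded in terms of $d$.
The sum
\begin{equation*}
\sum_{l=0}^{J-1}2^{-l-1}\zeta_l+2^{-J}\rho_0
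\end{equation*}
telescopes to $\gamma_J$, and Lemma \ref{lem:basic}(b) applies.
For $J=\infty$ the moments are at most $\sum_l2^{-l-1}(2^{l+1}\nu)^\alpha<\infty$.
\end{proof}

\section{Finite universe}\label{sec:finite}

In this section we prove Theorem \ref{thm:finite} and then work out its consequences.

\subsection{Two obstructions}\label{sec:nec}

For a product state and a bounded operator $G$ we have $\tr_E[G,\rho_0\otimes\tau]=[g,\rho_0]$, where $g=\tr_E(G(\id\otimes\tau))$.
Hence
\begin{equation}\label{eq:prod}
\pin\,\tr_E[G,\rho_0\otimes\tau]=0 .
\end{equation}
With $G=H$ this gives $\kappa=0$, which is in essence the observation of Ref.~\cite{KOH}.
In finite dimension other choices of $G$ are also visible in the trajectory.

Let $H=\sum_a\mu_a\Pi_a$ be the spectral decomposition in a finite model. Then
\begin{equation*}
\hat\rho(\omega)=\sum_{\mu_a-\mu_b=\omega}\tr_E(\Pi_a\rho_{SE}\Pi_b).
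\end{equation*}
Suppose that real numbers $\lambda_a$ satisfy $\lambda_a-\lambda_b=\ell(\mu_a-\mu_b)$ for some function $\ell$.
With $G=\sum_a\lambda_a\Pi_a$ we obtain
\begin{equation}\label{eq:ell}
\sum_\omega\ell(\omega)\hat\rho(\omega)=\tr_E[G,\rho_{SE}].
\end{equation}
Let $\ell_j$ be a $\mathbb{Q}$-linear functional with $\ell_j(\omega_l)=\delta_{jl}$.
Taking $\lambda_a=\ell_j(\mu_a)$ and applying $\pin$ turns the left side into $i\kappa_j$.
By (\ref{eq:prod}), every finite product trajectory has $\Delta=0$.

For the second obstruction, consider any product model and purify $\tau$ to a vector $e$.
The operator
\begin{equation}\label{eq:F}
F(t)=\langle e|e^{-iHt}|e\rangle=\int e^{-i\mu t}M(d\mu)
\end{equation}
is one Kraus operator of $\Phi_t$, and $M$ is a normalized positive operator-valued measure on $S$.
In particular,
\begin{equation}\label{eq:dom}
F(t)\rho_0F(t)^\dagger\leq\rho(t).
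\end{equation}

In a finite model, decomposing the atoms of $M$ into rank-one terms gives a finite sum $F(t)=\sum_ae^{-i\mu_at}v_av_a^\dagger$, in which energies may repeat.
By the Cauchy--Binet formula, $\det F(t)$ has nonnegative Fourier coefficients, and $\det F(0)=1$.
Sort its frequencies into cosets of $\Gamma$:
\begin{equation*}
\det F(t)=\sum_le^{-i\beta_lt}f_l(t).
\end{equation*}
Here the $\beta_l$ are distinct modulo $\Gamma$, and each $f_l$ has frequencies in $\Gamma$ and nonnegative coefficients.

From (\ref{eq:dom}) we get $\det\rho_0\,|\det F|^2\leq\det\rho$.
By density, this holds on the torus dual to the group generated by $\Gamma$ and the energies.
Average it over the annihilator of $\Gamma$.
The average keeps exactly the frequencies in $\Gamma$, so
\begin{equation*}
\det\rho_0\sum_l|f_l(\theta)|^2\leq\det\varrho(\theta).
\end{equation*}
Any nonzero $f_l$, divided by $f_l(0)$, proves (Z).

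\subsection{Converting a correlated model to a product model}\label{sec:suff}

Assume now that (Z) holds.
We will verify the hypotheses of Lemma \ref{lem:cancel}.
The difficulty is that $\varrho$ may be singular somewhere, so small perturbations of it need not be trajectories.

Let $\mathcal{X}$ be the set of traceless Hermitian trigonometric polynomials on $\mathbb{T}^k$.
Call a real trigonometric polynomial $g$ \emph{admissible} if, for every $X\in\mathcal{X}$, the function $\varrho+\eta gX$ is a finite trajectory for some $\eta>0$.
By convexity it is then a finite trajectory for all smaller $\eta>0$.
The product of an admissible polynomial with any real trigonometric polynomial is admissible.

\begin{lemma}\label{lem:slack}
If a real trigonometric polynomial $g$ vanishes on $Z$, then $g^{2b}$ is admissible for some integer $b\geq1$.
\end{lemma}

\begin{proof}
First we show that $\det\varrho$ is admissible, using the antisymmetric outcome of the measurement in Ref.~\cite{KW}.
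Run $d$ copies of a finite model for $\rho$.
On the $d$ systems, measure the rank-one projection $P_-$ onto the antisymmetric subspace.
Since $\varrho^{\otimes d}P_-=(\det\varrho)P_-$, this outcome has probability $\det\varrho$.
When it occurs, output $\id/d+\eta X$, which is a finite trajectory for small $\eta$ by Lemma \ref{lem:interior}(a).
Otherwise output the first copy, whose unnormalized state is $\varrho-(\det\varrho)\id/d$.
The total is $\varrho+\eta(\det\varrho)X$.

Next we use the real Nullstellensatz \cite{BCR}.
It states that if a real polynomial $g$ vanishes on the real zero set of an ideal, then $g^{2b}$ plus a sum of squares lies in that ideal for some $b\geq1$.
Apply it in the variables $\cos\theta_j,\sin\theta_j$ to the ideal generated by $\det\varrho$ and the equations of the torus.
We obtain real trigonometric polynomials $g_0=g^b,g_1,\dots,g_m$ such that $G=\sum_lg_l^2$ is a multiple of $\det\varrho$.
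Thus $G$ is admissible.

Let $\phi(t)$ be the evolving uniform superposition of finitely many levels whose energies include all frequencies of the $g_l$.
Then $g_l=\langle v_l|\phi(t)\rangle$ for fixed vectors $v_l$.
For small $c>0$, the operators
\begin{equation*}
c\,v_0v_0^\dagger,\quad c\sum_{l\geq1}v_lv_l^\dagger,\quad \tfrac12\id-c\sum_{l\geq0}v_lv_l^\dagger,\quad \tfrac12\id
\end{equation*}
form a measurement.
Its probabilities are $cg_0^2$, $c(G-g_0^2)$, $\frac12-cG$ and $\frac12$.
On these four outcomes output, respectively,
\begin{equation*}
\id/d+\eta X,\quad \id/d,\quad \varrho,\quad \varrho+2cG(\varrho-\id/d).
\end{equation*}
All four are finite trajectories for small $c$ and $\eta$, the last one because $G$ is admissible.
The weighted sum is $\varrho+c\eta g_0^2X$, as required.
\end{proof}

Apply the lemma to $g=|f|^2$, with $f$ from (Z).
Then $s=|f^{2b}|^2$ is admissible.
Write $f^{2b}=\sum_mc'_me^{-im\cdot\theta}$, where $c'_m\geq0$ and $\sum_mc'_m=1$.
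The vector $\phi=\sum_m\sqrt{c'_m}\,|m\rangle$, with energies $\sum_jm_j\omega_j$ and $P_0=|\phi\rangle\langle\phi|$, defines a finite clock whose outcome $0$ has probability $s$.
This is the second clock in Lemma \ref{lem:cancel}.

We now choose $\sigma$.
Write $\partial_j\varrho(0)=\kappa_j-i[h_j,\rho_0]$.
After adding a multiple of the identity to $h_j$, we have $h_j=\sum_lc_{jl}Q_{jl}$ with projections $Q_{jl}$ and $c_{jl}\geq0$.
For an integer $M\geq1$ put
\begin{align}
u_{jl}&=e^{-iM\theta_jQ_{jl}}\rho_0\,e^{iM\theta_jQ_{jl}},\nonumber\\
\sigma&=\rho_0+\sum_{j,l}\frac{c_{jl}}{M}(u_{jl}-\rho_0)+\sum_j\frac{\kappa_j}{M}\sin M\theta_j,\nonumber\\
\sigma^{(J)}&=\sigma-\sum_j\frac{\kappa_j}{2^JM}\sin 2^JM\theta_j .\label{eq:sigmaJ}
\end{align}
Fix $M$ so large that $\sum_{j,l}c_{jl}/M\leq\frac12$ and each $X_j=2k\kappa_j/M$ satisfies the norm bound of Lemma \ref{lem:dyadic}.
Then $\sigma^{(J)}$ is a convex combination of three kinds of product trajectories.
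These are the unitary trajectories $u_{jl}$ with weights $c_{jl}/M$, the trajectories $\gamma_J$ for $X=X_j$ and $\nu=M\omega_j$ with weights $1/(2k)$, and the constant $\rho_0$.
So $\sigma^{(J)}$ is a product trajectory with environment dimension $O(J)$.

The difference $\varrho-\sigma$ lies in $\mathcal{X}$, and it vanishes at $\theta=0$ together with its gradient.
Put $z_j=e^{i\theta_j}-1$.
After multiplication by a character, each entry of $\varrho-\sigma$ is a polynomial in the $z_j$ with no constant or linear term.
Each entry therefore lies in the ideal generated by the products $z_jz_l$.
We have
\begin{gather*}
(e^{i(\theta_j+\theta_l)}-1)^2\equiv2z_jz_l\pmod{z_j^2,\,z_l^2},\\
(e^{ix}-1)^2=-4e^{ix}\sin^2(x/2).
\end{gather*}
Hence the ideal is generated by the functions $q_\alpha=L^{-1}\sin^2(x_\alpha/2)$, where $x_\alpha$ runs over the $L=k(k+1)/2$ angles $\theta_j$ and $\theta_j+\theta_l$ with $j<l$.

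This gives the decomposition (\ref{eq:split}).
Taking traceless Hermitian parts, we may assume $R_\alpha\in\mathcal{X}$.
The $q_\alpha$ and $q_0=1-\sum_{\alpha\geq1}q_\alpha$ are the probabilities of a finite clock.
Indeed, take a direct sum of $L$ qubits, start each in $L^{-1/2}|0\rangle$, rotate the $\alpha$th through the Bloch angle $x_\alpha$, and let $P_\alpha$ project onto its state $|1\rangle$.

Since $s$ is admissible, all the functions $\varrho+sq_0R_\alpha/n$ are finite trajectories for some large $n$.
Lemma \ref{lem:cancel} with $\sigma'=\sigma^{(J)}$ now yields a finite product model.
By (\ref{eq:sigmaJ}) its error is at most
\begin{equation}\label{eq:err}
\frac{1}{2^JM}\sum_j\|\kappa_j\|_1 .
\end{equation}
Only the model for $\sigma^{(J)}$ depends on $J$, so the environment dimension is $O(J)$.

If $\Delta=0$ the error is zero, which completes the proof of Theorem \ref{thm:finite}(i).
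If $\Delta\neq0$, choosing $J$ of order $\log(1/\epsilon)$ gives the upper bound in part (ii).

\subsection{Dimension of the environment}

For the lower bound, fix $j$ with $\kappa_j\neq0$.
Let $\Sigma$ be the set of frequencies with $\hat\rho(\omega)\neq0$.
The functional $\ell_j$ takes integer values on $\Sigma$, and we put $C=\max_{\Sigma}|\ell_j|$.

Consider a product model with environment dimension $N$, trajectory $\rho'$, and error at most $\epsilon$, where $\epsilon<\min_\Sigma\|\hat\rho(\omega)\|_1$.
Let $\mu_1,\dots,\mu_D$ be its distinct energies, so that $D\leq dN$.
Fourier coefficients are long-time averages, so $\|\hat\rho'(\omega)-\hat\rho(\omega)\|_1\leq\epsilon$ for every $\omega$.
In particular, every element of $\Sigma$ is a difference of two energies.

Consider the following linear equations for $\lambda_1,\dots,\lambda_D$:
\begin{align*}
\lambda_a-\lambda_b&=\lambda_{a'}-\lambda_{b'} &&\text{if }\mu_a-\mu_b=\mu_{a'}-\mu_{b'},\\
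\lambda_a-\lambda_b&=\ell_j(\omega) &&\text{if }\mu_a-\mu_b=\omega\in\Sigma .
\end{align*}
They are consistent, since $\lambda_a=\ell_j(\mu_a)$ is a solution.
The coefficient matrix has integer entries, and the absolute values in each row sum to at most $4$.

Choose a nonsingular square submatrix of maximal size and set the other unknowns to zero.
Its determinant is a nonzero integer, and its cofactors are at most $4^{D-1}$ in absolute value.
Cramer's rule gives a solution of the whole system with $|\lambda_a|\leq CD4^{D-1}$.

This solution defines a function $\ell$ on the energy differences that agrees with $\ell_j$ on $\Sigma$.
Equations (\ref{eq:prod}) and (\ref{eq:ell}) give $\sum_\omega\ell(\omega)\pin\hat\rho'(\omega)=0$, whereas $\sum_\omega\ell(\omega)\pin\hat\rho(\omega)=i\kappa_j$.
There are at most $D^2$ terms, and $\pin$ contracts the trace norm. Hence
\begin{equation}
\|\kappa_j\|_1\leq2CD^34^{D-1}\epsilon\leq C\,16^{dN}\epsilon .
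\end{equation}
Thus $N\geq d^{-1}\log_{16}(\|\kappa_j\|_1/(C\epsilon))$, and Theorem \ref{thm:finite} is proved.

\subsection{Examples: discord and hidden correlations}

Condition (Z) holds whenever $Z$ is finite.
To see this, let $\theta\in Z$.
Since $\rho_0$ is invertible, $\theta\neq0$, and so $e^{-i\theta_j}\neq1$ for some $j$.
Zero is a convex combination of powers of this number, which gives a survival amplitude vanishing at $\theta$.
The product over $\theta\in Z$ proves (Z).

Two cases are worth noting.
If $\rho_{SE}$ has full rank, then $Z$ is empty and $\Delta$ is the only obstruction.
If the frequencies are commensurate, then $k=1$ and $Z$ is finite, so a finite product model exists exactly when $\kappa=0$.

\begin{corollary}
Let $\rho_{SE}$ be a full-rank state of a finite universe.
Its trajectory is a finite product trajectory for every Hamiltonian if and only if $\rho_{SE}=\sum_iQ_i\otimes\tau_i$, where the $Q_i$ are the eigenprojections of $\rho_0$.
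For nondegenerate $\rho_0$ these are exactly the states with vanishing discord on $S$.
\end{corollary}

\begin{proof}
The stated form means that $\rho_{SE}$ commutes with $A\otimes\id$ for every $A$ commuting with $\rho_0$.
Since
\begin{equation*}
\tr\big((A\otimes\id)[G,\rho_{SE}]\big)=\tr\big(G[\rho_{SE},A\otimes\id]\big),
\end{equation*}
it is equivalent to $\pin\,\tr_E[G,\rho_{SE}]=0$ for all Hermitian $G$.
If this holds, (\ref{eq:ell}) gives $\Delta=0$ for every Hamiltonian, and Theorem \ref{thm:finite} applies.
If it fails for some $G$, the Hamiltonian $H=G$ gives $\kappa\neq0$.
\end{proof}

Next we show that each obstruction can occur on its own.
Take a qubit with $\rho(t)=\mathrm{diag}(p,1-p)$ and
\begin{equation}
p(t)=\frac13+\frac{\sqrt2\sin t-\sin\sqrt2t}{20}.
\end{equation}
This is a finite trajectory by Lemma \ref{lem:interior}(a), and $Z$ is empty.
Here $\dot\rho(0)=0$, so no test based on initial rates detects correlations.
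By Theorem \ref{thm:energy}, there is an exact product model with a bounded Hamiltonian.
However, for the basis $(1,\sqrt2)$ we have $\kappa_1=\frac{\sqrt2}{20}\mathrm{diag}(1,-1)\neq0$.
Every finite universe producing this trajectory is therefore initially correlated.

For the second obstruction take instead
\begin{equation}
p(t)=u(t)^2,\qquad u(t)=\tfrac13\big(2\cos t-\cos\sqrt2t\big).
\end{equation}
To realize it, use levels with energies $\pm1$ and $\pm\sqrt2$, and a state $\phi$ with populations $\frac13,\frac13,\frac16,\frac16$.
Let $v$ be $\phi$ with the last two signs reversed, so that $\langle v|\phi(t)\rangle=u(t)$.
Measuring $vv^\dagger$ and writing the result into the qubit gives a finite model.
The initial state $\mathrm{diag}(\frac19,\frac89)$ is invertible, and $\Delta=0$ because $p$ is even.

Suppose that (Z) held.
Writing $x=t$ and $y=\sqrt2t$, and using density, we would get a nonzero trigonometric polynomial $f(x,y)$ with nonnegative coefficients that vanishes whenever $2\cos x=\cos y$.
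Let $y_0>0$ satisfy $\cosh y_0=2$.
In the strip $|\mathrm{Im}\,y|<y_0$ we have $|\frac12\cos y|<1$, so $f(\arccos(\frac12\cos y),y)$ is analytic there.
It vanishes for real $y$, and hence in the whole strip.
Letting $y\to iy_0$ gives $f(0,iy_0)=0$.
This is impossible, because $f(0,iy_0)$ is a sum of positive terms.
So this trajectory has no finite product model either.

\section{Energy cost}\label{sec:energy}

In this section we prove Theorem \ref{thm:energy}.
We first treat the case $\kappa=0$, and then reduce the general case to it.

\subsection{Eigenvalues initially at rest}

\begin{lemma}\label{lem:lazy}
Let $\rho\in B_\Omega$ be Hermitian with unit trace on $\mathbb{R}$, with $\rho(t)\geq\delta\id>0$ and $\dot\rho(0)=-i[h,\rho_0]$.
Then $\rho$ is a product trajectory of width at most $41\Omega'/\delta$, where $\Omega'=\max(\Omega,2\|h\|)$.
\end{lemma}

\begin{proof}
The function $\sigma(t)=e^{-iht}\rho_0e^{iht}$ is a product trajectory of width at most $\Omega'$.
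The difference $r=\rho-\sigma$ lies in $B_{\Omega'}$, has norm at most $1$, and has a double zero at $t=0$.
Put $x=\Omega't$.
Applying (\ref{eq:bern}) twice gives $\|r(t)\|\leq x^2/2$.
Define
\begin{align*}
q_1&=\frac12\Big(1-\frac{\sin^2x}{x^2}\Big), & R_1&=2r,\\
q_2&=\frac12\sin^2x, & R_2&=2r/x^2 .
\end{align*}
Then $r=q_1R_1+q_2R_2$.
Both $R_\alpha$ are traceless and Hermitian, lie in $B_{\Omega'}$, and have norm at most $2$.

A uniform energy distribution on $[-\Omega',\Omega']$ has survival amplitude $\sin x/x$.
Equal populations of the two levels $\pm\Omega'$ have survival amplitude $\cos x$.
The direct sum of these two systems, with equal weights, is therefore a clock of width $2\Omega'$ with probabilities $q_1$, $q_2$ and $q_0=1-q_1-q_2$.

Take $s=1$ and $n=\lceil4/\delta\rceil\leq5/\delta$.
The functions $\rho+q_0R_\alpha/n$ lie in $B_{3\Omega'}$ and are bounded below by $(\delta/2)\id$.
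By Lemma \ref{lem:interior}(b), they and $\rho$ are trajectories.
Lemma \ref{lem:cancel} with $\sigma'=\sigma$ gives an exact product model, whose width is at most
\begin{equation*}
\Omega'\Big(1+2n+\frac{\pi}{\sqrt\delta}+\frac{6\sqrt2\,\pi}{\sqrt\delta}\Big)\leq\frac{41\Omega'}{\delta}.\qedhere
\end{equation*}
\end{proof}

\subsection{Optimal error}

Let $\rho'$ be any product trajectory of width at most $\Lambda$ starting at $\rho_0$.
Equation (\ref{eq:prod}) gives $\pin\dot\rho'(0)=0$.
Since $\Lambda\geq\Omega$, the difference $\rho-\rho'$ lies in $B_\Lambda$, and (\ref{eq:bern}) yields
\begin{equation}
\|\kappa\|_1\leq\|\dot\rho(0)-\dot\rho'(0)\|_1\leq\Lambda\sup_t\|\rho(t)-\rho'(t)\|_1 .
\end{equation}
This is the lower bound in Theorem \ref{thm:energy}(i).

To attain it, write $\Lambda=2^J\nu$ with an integer $J\geq1$ and $16\Omega/\delta^2\leq\nu<32\Omega/\delta^2$.
Put $w=\delta/4$ and $X=\kappa/(w\nu)$.
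By (\ref{eq:bern}) we have $\|\kappa\|\leq\Omega$, so $\|X\|\leq\delta/4$ and Lemma \ref{lem:dyadic} applies.
Define
\begin{equation*}
\tilde\rho=\frac{\rho-w\gamma_\infty}{1-w}.
\end{equation*}
This function lies in $B_\nu$, has unit trace, and is bounded below by $(\delta/2)\id$.
It starts at $\rho_0$ with derivative $-i[h/(1-w),\rho_0]$.
By Lemma \ref{lem:lazy}, it is a product trajectory of width at most
\begin{equation*}
\frac{82}{\delta}\max\Big(\frac{32\Omega}{\delta^2},\,3\|h\|\Big)\leq\Lambda .
\end{equation*}
By Lemma \ref{lem:basic}(b), the mixture
\begin{equation}
(1-w)\tilde\rho(t)+w\gamma_J(t)=\rho(t)-\frac{\kappa}{\Lambda}\sin\Lambda t
\end{equation}
is a product trajectory of width at most $\Lambda$.
Its error is exactly $\|\kappa\|_1/\Lambda$, which proves part (i).

Replacing $\gamma_J$ by $\gamma_\infty$ gives the exact model in part (ii).
If $\kappa=0$, part (i) gives an exact model with a bounded Hamiltonian.

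Conversely, suppose that an exact product model has $\langle|H'|\rangle<\infty$.
We use a short-time argument like that of Ref.~\cite{Naka}.
Since $\rho_0$ is invertible, the measure in (\ref{eq:F}) has a finite first moment.
Hence $F(t)=\id-igt+o(t)$ with $g$ Hermitian.
By (\ref{eq:dom}), the operator $\rho(t)-F(t)\rho_0F(t)^\dagger$ is positive, and its trace is $o(t)$.
So $\dot\rho(0)=-i[g,\rho_0]$ and $\kappa=0$.
This completes the proof of Theorem \ref{thm:energy}.

Conjecture 1 of Ref.~\cite{KOH} states that a purity derivative which exists and is nonzero implies correlations, with no assumption on the energy.
The product trajectory $\gamma_\infty$ is a counterexample whenever $\tr(\rho_0X)\neq0$.
It is analytic in time, its Hamiltonian is positive, and its purity has derivative $2\nu\,\tr(\rho_0X)$ at $t=0$.

\section{Discussion and Conclusion}\label{sec:conc}

We have determined when the swap dilation of Ref.~\cite{CW} can be replaced by the evolution of a closed universe.
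For a full-rank state of a finite universe the answer has three levels.
An exact product model with a positive Hamiltonian always exists.
One with a bounded Hamiltonian, or even with finite mean absolute energy, exists exactly when $\kappa=0$.
One with a finite environment exists exactly when $\Delta=0$.
At the last two levels we also found the cost of approximation, exactly for the energy and up to constant factors for the dimension.
When the trajectory has singular points, (Z) is the only further condition for a finite environment.

The results have several limitations.
As in Ref.~\cite{CW}, the product model is built for one trajectory, and its CP maps need not reproduce other preparations of the original system.
Comparing several preparations can reveal correlations that one trajectory hides.
The invariant $\Delta$ depends on exact rational relations among frequencies, so it cannot be certified from noisy data on a bounded time interval.
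Theorem \ref{thm:finite} leaves open the case of a mixed but singular $\rho_0$, which requires $d\geq3$.
Theorem \ref{thm:energy} assumes uniform positivity, and we have not optimized its threshold for $\Lambda$.

\appendix

\section{Covariant clocks}\label{sec:app}

Here we prove Lemma \ref{lem:interior}.
In both cases we measure a time observable and prepare a state that depends on the result.
The prepared states are chosen to undo the blurring caused by the measurement.

For (a), lift $\sigma$ to its torus $\mathbb{T}^k$, where the bound $\sigma\geq\delta\id$ persists by density.
Take the uniform superposition of levels $|m\rangle$, $m\in\{0,\dots,n-1\}^k$, with energies $\sum_jm_j\omega_j$.
Measure $|x\rangle\langle x|\,dx$, where $|x\rangle=\sum_me^{-im\cdot x}|m\rangle$ and $dx$ is the normalized Haar measure.
The outcome density at time $t$ is the Fej\'er kernel centered at $(\omega_1t,\dots,\omega_kt)$.
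Convolution with this kernel multiplies the Fourier coefficient of index $m$ by $\prod_j(1-|m_j|/n)$ when all $|m_j|<n$.

Let $\tilde\sigma$ be obtained by dividing the coefficients of $\sigma$ by these factors.
It is Hermitian, has unit trace, and converges uniformly to $\sigma$ as $n\to\infty$.
For large $n$ it is therefore positive.
Preparing $\tilde\sigma(x)$ on outcome $x$ produces $\sigma(t)$, and Lemma \ref{lem:basic}(a) applies.

For (b), put $L=\pi\Omega/\sqrt\delta$.
Take the energy wave function $\psi(\mu)=\sqrt{2/L}\cos(\pi\mu/L)$ on $[-L/2,L/2]$, and measure the variable $x$ conjugate to $\mu$.
The outcome density at time $t$ is $\chi(x-t)$, where $\chi$ is the squared modulus of the Fourier transform of $\psi$.
The function $\chi$ is even, and
\begin{equation*}
\int x^2\chi(x)\,dx=\int|\psi'(\mu)|^2d\mu=\pi^2/L^2 .
\end{equation*}

Let $T$ be convolution with $\chi$, which maps $B_\Omega$ into itself.
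Taylor's formula and (\ref{eq:bern}) show that, on $B_\Omega$,
\begin{equation*}
\|T-1\|\leq\frac{\pi^2\Omega^2}{2L^2}=\frac\delta2 .
\end{equation*}
Thus $\tilde\sigma=\sum_{l\geq0}(1-T)^l\sigma$ converges and satisfies $T\tilde\sigma=\sigma$.
It is Hermitian with unit trace, and
\begin{equation*}
\sup_x\|\tilde\sigma(x)-\sigma(x)\|\leq\frac{\delta/2}{1-\delta/2}\leq\delta .
\end{equation*}
So every $\tilde\sigma(x)$ is a state.
Preparing it on outcome $x$ produces $\sigma(t)$, and Lemma \ref{lem:basic}(a) gives a model of width $L$.

\end{document}
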